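\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm-intro}{Theorem}
\newtheorem{conj-intro}[thm-intro]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Short proofs on disjoint dijoins]{Short proofs on disjoint dijoins \\ for classes of dicuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a class $\fB$ of dicuts of a finite or infinite digraph, one may ask for as many disjoint edge sets meeting all members of $\fB$ as a smallest member of $\fB$ has edges.
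Gollin, Heuer and Stavropoulos showed that such sets exist if $\fB$ is a nested class of finite dicuts, the class of finite dicuts of minimum size, or a class of infinite dibonds.

We give short and self-contained proofs of all three theorems.
The first two come from one orientation lemma, which is proved by splitting off a pair of edges.
The third comes from a direct colouring, with no need for bond-faithful decompositions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{dicut} of a digraph is a non-empty cut whose edges all point towards the same side, and a \emph{dijoin} is an edge set that meets all dicuts.
By the theorem of Lucchesi and Younger~\cite{LY}, a smallest dijoin of a finite digraph has as many edges as there are dicuts in a largest family of disjoint ones.
Exchanging the two notions leads to a well-known conjecture.

\begin{conj-intro}[Woodall~\cite{Woodall}]
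\label{conj:woodall}
A finite digraph whose smallest dicut has $k$ edges contains $k$ disjoint dijoins.
\end{conj-intro}

Schrijver~\cite{Schrijver82} and Feofiloff and Younger~\cite{FY} proved this for source-sink connected digraphs, and Cornu\'ejols, Liu and Ravi~\cite{CLR} showed that $\lfloor k/6 \rfloor$ disjoint dijoins always exist.
The version with capacities, proposed by Edmonds and Giles~\cite{EG}, is false~\cite{Schrijver80}.
Further results can be found in~\cite{ACZ,Meszaros}.

\medskip

Gollin, Heuer and Stavropoulos~\cite{GHS} studied Conjecture~\ref{conj:woodall} for a prescribed non-empty class $\fB$ of dicuts of a possibly infinite digraph $D$.
They call an edge set a \emph{$\fB$-dijoin} if it meets all members of $\fB$, and they call $D$ \emph{$\fB$-woodall} if the maximum number of disjoint $\fB$-dijoins equals the least size of a member of $\fB$.
Their main results are the following three theorems, for which we give simpler proofs.

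\begin{thm-intro}[\cite{GHS}]
\label{thm:nested}
Every digraph is $\fB$-woodall for each nested class $\fB$ of its finite dicuts.
\end{thm-intro}

The proof in~\cite{GHS} analyses odd cycles in the hypergraph formed by $\fB$ to show that it is balanced, and then uses two theorems of Berge~\cite{Berge} on balanced hypergraphs.
A second route is available through linear programming: nested cuts can be represented on a tree and yield a totally unimodular matrix~\cite{EG}, and such matrices have equitable colourings by work of Ghouila-Houri~\cite{GH} and de~Werra~\cite{deWerra}.
We need neither theory.
An induction of a few lines, using the classical operation of splitting off two edges, gives an orientation that is balanced on all the cuts (Lemma~\ref{lem:orientation}).
The familiar recolouring argument of de~Werra and Berge, which also appears in~\cite{GHS}, then finishes the proof.
The statements of Lemmas~\ref{lem:orientation} and~\ref{lem:equitable} follow from the cited results on total unimodularity, and we claim no novelty for them.

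\begin{thm-intro}[\cite{GHS}]
\label{thm:minimum}
Every digraph that has a finite dicut is $\fB_{\min}$-woodall, where $\fB_{\min}$ is the class of its smallest dicuts.
\end{thm-intro}

In~\cite{GHS} this is proved by contracting either side of a dicut, gluing the two colourings obtained by induction, and checking the dicuts that cross the chosen one.
We observe instead that, once inseparable vertices are identified, in-degree and out-degree agree at every vertex modulo the minimum dicut size.
M\'esz\'aros~\cite{Meszaros} used total unimodularity to show that this congruence yields disjoint dijoins; see also~\cite{ACZ}.
For us that step is the simplest case of Lemma~\ref{lem:equitable}.

\begin{thm-intro}[\cite{GHS}]
\label{thm:infinite}
Every digraph is $\fB$-woodall for each class $\fB$ of its infinite dibonds.
\end{thm-intro}

The proof in~\cite{GHS} first treats dibonds that are as large as the digraph.
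It reduces the general case to this one by the existence of bond-faithful decompositions, a substantial theorem that Laviolette~\cite{Laviolette} proved under the generalised continuum hypothesis and Soukup~\cite{Soukup} proved in general with elementary submodels.
We keep from~\cite{GHS} the idea of repeatedly adding paths that avoid the edges used so far.
The new point is that this process, started at a single edge, takes care of every large bond it touches, whatever the size of the digraph.
This makes the decomposition theorem unnecessary.

\medskip

Section~\ref{sec:prelims} fixes the notation.
Theorems~\ref{thm:nested}, \ref{thm:minimum} and~\ref{thm:infinite} are proved in Sections~\ref{sec:nested}, \ref{sec:minimum} and~\ref{sec:infinite}, respectively.
Apart from basic facts about graphs and cardinals, the only result we quote is Tychonoff's theorem.

\section{Preliminaries}
\label{sec:prelims}

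Throughout, $D=(V,E)$ is a digraph, possibly infinite and possibly with loops and parallel edges.
Paths and cycles are those of the underlying multigraph.
We write $[k]=\{1,\dots,k\}$.

\subsection{Cuts}

For $X\subseteq V$ let $X^c=V\setminus X$, and let $\delta(X)$ be the \emph{cut} consisting of the edges between $X$ and $X^c$.
If $\delta(X)\neq\emptyset$ and no edge leaves $X$, then $\delta(X)$ is a \emph{dicut} and $X$ is an \emph{in-shore} of it.
A \emph{bond} is a minimal non-empty cut, and a \emph{dibond} is a dicut that is a bond.
Deleting a bond splits one weak component into two connected parts, between which all edges of the bond run.
Hence any two edges of a bond lie on a cycle containing no other edge of that bond.

Two sets $X,Y\subseteq V$ \emph{cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $(X\cup Y)^c$ are all non-empty.
A family of vertex sets is \emph{nested} if no two of its members cross.
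As in~\cite[Section~2]{GHS}, a class of dicuts is \emph{nested} if we can choose an in-shore for each of them so that the chosen sets form a nested family.

For a finite set $F\subseteq E$ we define the \emph{excess} of $X\subseteq V$ as
\[
    \partial_F(X)=\sum_{uv\in F}\bigl(\one_X(v)-\one_X(u)\bigr),
\]
where $uv$ denotes an edge directed from $u$ to $v$.
This is the number of edges of $F$ entering $X$ minus the number leaving $X$.
It is additive over disjoint unions in both $F$ and $X$, and $\partial_F(X^c)=-\partial_F(X)$.
If $X$ is an in-shore of a dicut $B$, then
\begin{equation}
    \label{eq:dicut}
    \partial_F(X)=\abs{F\cap B}.
\end{equation}

\subsection{Colourings}

Given a colouring of $E$ with $\kappa$ colours, we call an edge set \emph{colourful} if all $\kappa$ colours occur on it.
Let $\kappa$ be the least size of a member of $\fB$.
There are never more than $\kappa$ disjoint $\fB$-dijoins, since each of them contains an edge of a fixed smallest member.
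So to show that $D$ is $\fB$-woodall it suffices to find a $\kappa$-colouring of $E$ in which all members of $\fB$ are colourful; the colour classes are then the required $\fB$-dijoins.

\begin{lemma}
\label{lem:compactness}
Let $k$ be a positive integer and let $\fB$ be a class of finite edge sets.
If each finite subclass of $\fB$ can be made colourful by a $k$-colouring of $E$, then so can $\fB$.
\end{lemma}

\begin{proof}
The space $[k]^E$ is compact by Tychonoff's theorem.
For each $B\in\fB$, the colourings in which $B$ is colourful form a closed set, as $B$ is finite.
Any finitely many of these closed sets have a common point, and therefore all of them do.
\end{proof}

\section{Nested classes of dicuts}
\label{sec:nested}

We begin with the orientation lemma.

\begin{lemma}
\label{lem:orientation}
Let $G$ be a multigraph with finitely many edges and let $\cN$ be a finite nested family of vertex sets.
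Then $G$ has an orientation in which every member of $\cN$ has excess $-1$, $0$ or $1$.
\end{lemma}

\begin{proof}
We use induction on the number of edges.
A set $Y$ with $\abs{\delta(Y)}\leq 1$ is as required in every orientation, so we discard all such sets from $\cN$.
We may assume that $\cN$ is still non-empty, and that it is closed under complements.

Let $X$ be an inclusion-minimal member of $\cN$.
Every $Y\in\cN$ contains $X$ or is disjoint from $X$.
Indeed, otherwise $Y$ or $Y^c$ would be a proper subset of $X$, since $X$ and $Y$ do not cross.

Take two distinct edges $ux$ and $x'v$ of $\delta(X)$ with $x,x'\in X$, and replace them by one new edge $uv$, which may be a loop.
Orient the resulting multigraph by induction, say with the new edge directed from $u$ to $v$.
Now undo the replacement, directing the two edges from $u$ to $x$ and from $x'$ to $v$.
This changes the excess of $Y\in\cN$ by $\one_Y(x)-\one_Y(x')$, which is $0$.
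\end{proof}

An orientation divides the edges of a digraph into those it preserves and those it reverses.
This is the usual way to find two disjoint dijoins (see~\cite[Section~1]{GHS}), and we apply it to two colour classes at a time.

\begin{lemma}
\label{lem:equitable}
Let $F\subseteq E$ be finite, let $\cN$ be a finite nested family of vertex sets, and let $k$ be a positive integer.
Then $F$ can be partitioned into possibly empty sets $F_1,\dots,F_k$ such that
\[
    \abs{\partial_{F_i}(X)-\partial_{F_j}(X)}\leq 1
    \qquad\text{for all $X\in\cN$ and $i,j\in[k]$.}
\]
\end{lemma}

\begin{proof}
Choose the partition that minimises $\sum_{X\in\cN}\sum_{i\in[k]}\partial_{F_i}(X)^2$, and suppose that the inequality fails for some $X_0\in\cN$ and some $i,j$.
Reorient $F_i\cup F_j$ according to Lemma~\ref{lem:orientation}.
Replace $F_i$ by the set $F_i'$ of edges that keep their direction, and $F_j$ by the set $F_j'$ of edges that are reversed.

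For each $X\in\cN$, the integers $\partial_{F_i'}(X)$ and $\partial_{F_j'}(X)$ have the same sum as $\partial_{F_i}(X)$ and $\partial_{F_j}(X)$.
Their difference is the excess of $X$ in the new orientation, so they differ by at most $1$.
Among pairs of integers with a given sum, exactly those differing by at most $1$ have the least sum of squares.
Thus the contribution of no $X$ increases and that of $X_0$ decreases, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Let $k$ be the least size of a dicut in $\fB$.
By Lemma~\ref{lem:compactness} it is enough to make a given finite subclass $\fB_0$ colourful with $k$ colours.
Apply Lemma~\ref{lem:equitable} to $F=\bigcup\fB_0$ and a nested family of in-shores for $\fB_0$.
Give $F_i$ the colour $i$, and colour $E\setminus F$ arbitrarily.
For $B\in\fB_0$, the $k$ numbers $\abs{F_i\cap B}$ differ by at most $1$ by~\eqref{eq:dicut}, and their sum is $\abs{B}\geq k$.
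So none of them is $0$.
\end{proof}

\section{Dicuts of minimum size}
\label{sec:minimum}

Call a family $\cS$ of vertex sets \emph{corner-closed} if it contains $X\cap Y$ and $X\cup Y$ whenever $X,Y\in\cS$ cross.
A set \emph{separates} two vertices if it contains exactly one of them.
The following lemma is proved by standard uncrossing.

\begin{lemma}
\label{lem:divisible}
Let $D$ be finite and let $\cS$ be a corner-closed family such that any two vertices are separated by a member of $\cS$.
If $k$ divides $\partial_E(X)$ for all $X\in\cS$, then $k$ divides $\partial_E(\{v\})$ for all $v\in V$.
\end{lemma}

\begin{proof}
Let $\cT$ consist of the members of $\cS$ and their complements.
If $X,Y\in\cT$ cross, then $X\cup Y\in\cT$ or $X\setminus Y\in\cT$.
Indeed, $\cS$ contains one of $X,X^c$ and one of $Y,Y^c$, and in the four cases it contains $X\cup Y$, $X^c\cap Y^c$, $X\cap Y^c$ or $X^c\cup Y$.

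By assumption, $V\setminus\{v\}$ is a union of members of $\cT$.
Choose such members with the least possible sum of sizes, and suppose that two of them, $X$ and $Y$, intersect.
By minimality neither contains the other, and both avoid $v$, so they cross.
Then we can replace the two sets by $X\cup Y$, or replace $X$ by $X\setminus Y$.
Either change lowers the sum of sizes, a contradiction.

So the chosen sets partition $V\setminus\{v\}$.
Their excesses are multiples of $k$ and add up to $-\partial_E(\{v\})$.
\end{proof}

As in~\cite{GHS}, we obtain Theorem~\ref{thm:minimum} from a statement about corner-closed families.

\begin{theorem}
\label{thm:corner}
Let $k$ be a positive integer and let $\cS$ be a corner-closed family of in-shores of dicuts of size $k$ in a digraph $D$.
Then $E$ has a $k$-colouring in which $\delta(X)$ is colourful for all $X\in\cS$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compactness} we need only treat the sets in a finite subfamily $\cS_0$.
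Call two vertices equivalent if no member of $\cS_0$ separates them.
Identifying equivalent vertices and deleting loops gives a finite digraph $D'$ with edge set $F=\bigcup_{X\in\cS_0}\delta(X)$.
The members of $\cS$ that are unions of equivalence classes, viewed as vertex sets of $D'$, have excess $k$ and form a corner-closed family.
This family includes $\cS_0$, so it separates any two vertices of $D'$.
By Lemma~\ref{lem:divisible}, $k$ divides $\partial_F(\{v\})$ for every vertex $v$ of $D'$.

Apply Lemma~\ref{lem:equitable} in $D'$ to the family of all singletons.
For each $v$, the $k$ integers $\partial_{F_i}(\{v\})$ differ by at most $1$ and their sum is a multiple of $k$, so they all equal $\partial_F(\{v\})/k$.
Summing over the vertices of a set $X\in\cS_0$ and using~\eqref{eq:dicut}, we obtain
\[
    \abs{F_i\cap\delta(X)}=\partial_{F_i}(X)=\partial_F(X)/k=1
    \qquad\text{for all $i\in[k]$.}
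\]
So we may give $F_i$ the colour $i$ and colour $E\setminus F$ arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimum}]
Let $k$ be the least size of a dicut.
The edges that a dicut has in one weak component form a dicut, if there are any, so each dicut of size $k$ lies in a single weak component.
Colouring the components separately, we may assume that $D$ is weakly connected.

Let $X$ and $Y$ be crossing in-shores of dicuts of size $k$.
Then $X\cap Y$ and $X\cup Y$ are non-empty proper subsets of $V$ that no edge leaves, and so they are in-shores of dicuts.
Both dicuts are contained in $\delta(X)\cup\delta(Y)$.
By~\eqref{eq:dicut} and the identity $\one_{X\cap Y}+\one_{X\cup Y}=\one_X+\one_Y$, their sizes add up to $2k$.
Neither size is less than $k$, so both equal $k$.
Hence the in-shores of the dicuts of size $k$ form a corner-closed family, and Theorem~\ref{thm:corner} applies.
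\end{proof}

\begin{remark}
The capacitated versions in~\cite{GHS}, where an edge $e$ may be used by $c(e)$ dijoins, follow by the reduction used there.
For dicuts of finite positive capacity, replace each edge $e$ by $c(e)$ parallel copies and keep the same in-shores.
Being nested and being corner-closed depend only on the in-shores, so Theorems~\ref{thm:nested} and~\ref{thm:corner} apply to the new digraph.
The last proof, read with capacities in place of sizes, shows that the in-shores of the cheapest dicuts in a weak component of $D$ form a corner-closed family.
\end{remark}

\section{Classes of infinite dibonds}
\label{sec:infinite}

Directions play no part in this section, so we work with a multigraph $G=(V,E)$.

For $A\subseteq E$, consider all pairs of distinct vertices that are both incident with edges of $A$ and are joined by a path in $G-A$.
Fix one such path for each pair, and let $A^+$ consist of $A$ and the edges of these paths.
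If $A$ is finite then so is $A^+$, and otherwise $\abs{A^+}=\abs{A}$.

\begin{lemma}
\label{lem:plus}
If a bond $B$ meets both $A$ and $E\setminus A$, then it meets $A^+\setminus A$.
\end{lemma}

\begin{proof}
Let $B=\delta(X)$, let $e\in B\cap A$ and $f\in B\setminus A$, and let $C$ be a cycle that meets $B$ in exactly $e$ and $f$.
The component of $C-A$ containing $f$ is a path in $G-A$ whose ends are incident with edges of $A$.
It has exactly one edge in $B$, so exactly one of its ends lies in $X$.
Therefore the path that we fixed for these two ends also meets $B$.
\end{proof}

Theorem~\ref{thm:infinite} follows from the next result, applied to the underlying multigraph of the digraph with $\kappa$ the least size of a member of $\fB$.

\begin{theorem}
\label{thm:bonds}
For every infinite cardinal $\kappa$, the edges of every multigraph have a $\kappa$-colouring in which all bonds of size at least $\kappa$ are colourful.
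\end{theorem}

\begin{proof}
Call a bond \emph{large} if it has size at least $\kappa$.
Partition $\kappa$ into sets $I_i$, $i<\kappa$, each of size $\kappa$ and hence unbounded in $\kappa$.

Fix an edge $e$.
Define sets $A_\alpha$ for $\alpha<\kappa$ by putting $A_0=\{e\}$ and $A_{\alpha+1}=A_\alpha^+$ and taking unions at limits.
By induction, $A_\alpha$ is finite for finite $\alpha$ and has size at most $\abs{\alpha}$ for infinite $\alpha$.
In either case $\abs{A_\alpha}<\kappa$.
Let $A(e)=\bigcup_{\alpha<\kappa}A_\alpha$, and define a colouring $c_e$ of $A(e)$ by giving $e$ the colour $0$ and giving $A_{\alpha+1}\setminus A_\alpha$ the colour $i$ whenever $\alpha\in I_i$.

A large bond $B$ that meets $A(e)$ meets $A_\alpha$ for all sufficiently large $\alpha<\kappa$, and it is contained in no $A_\alpha$.
By Lemma~\ref{lem:plus} it meets $A_{\alpha+1}\setminus A_\alpha$ for all these $\alpha$.
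As every $I_i$ is unbounded, $c_e$ takes all colours on $B\cap A(e)$.

Now well-order $E$, and give each edge $f$ the colour $c_e(f)$, where $e$ is the first edge with $f\in A(e)$.
Such an edge exists because $f\in A(f)$.
Given a large bond $B$, let $e$ be the first edge for which $A(e)$ meets $B$.
Then our colouring agrees with $c_e$ on $B\cap A(e)$, and so $B$ is colourful.
\end{proof}

\end{document}
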